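# Depth-resolved coherent spectroscopy of rare-earth-ion doped whispering-gallery mode resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that photon echoes can measure the coherence time and population lifetime of rare-earth ions as a function of depth in a whispering-gallery mode resonator, including at the surface. Light shifts from three resonator modes select a thin layer of ions. The reconstruction holds at any ensemble cooperativity and needs no knowledge of the spatial distribution of the dopant. With $M$ shots the local dephasing rate is found with error $O(M^{-1/4}\ln^2M)$, and within the Maxwell-Bloch model no pulse sequence or detector can improve the exponent. The same echoes give the largest single-ion coupling without a model of the mode.

## I. Introduction

Optical cavities make the weak transitions of rare-earth ions usable for quantum networks [1,2]. The performance of an ion depends on its coupling to the cavity and on its dephasing rate, and both can vary with position. Fabrication places surfaces close to the ions, and surface effects on erbium spectra have recently been reported [3].

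Coherence in these devices is usually tested with photon echoes [4–6], which average over the cavity mode. Area theorems predict the echo of a given ensemble in a cavity [7] or a waveguide [8]. Chanelière and Hétet controlled echoes with light shifts [9]. Bartholomew et al. did so in a resonator and obtained the peak coupling by fitting a simulated mode profile [10]. Encoding position with off-resonant fields is known in magnetic resonance imaging [11], and we borrow that idea. Spatially resolved coherence has been measured for donor spins, where strain from an electrode ties frequency to position [12].

Whispering-gallery mode (WGM) resonators combine a high quality factor with a small mode volume, but they are made by grinding and polishing. McAuslan, Korystov and Longdell [4] used echoes in Pr³⁺:Y₂SiO₅ resonators to measure $g$, $T_1$ and $T_2$. They compared a WGM with the interior of the crystal and concluded that fabrication does little harm. A WGM is micrometers thick, however, and is weak at the surface, so this comparison hardly tests the outermost ions.

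Here we replace the mode averages by depth profiles. We derive an exact expression for the light-shifted echo, prove that three modes isolate a layer, and obtain $T_2(z)$ and $T_1(z)$. We then reconsider the earlier experiment, extract the cavity QED parameters, and prove matching upper and lower bounds on the precision, up to a logarithm. To our knowledge the reconstruction and the bounds are new. The work is theoretical and reports no measurements or simulations.

## II. Setup

A traveling-wave mode of amplitude $a$ couples to two-level ions with strength $0\le g(\mathbf r)\le g_0$. The Maxwell-Bloch equations are

$$\dot a=-\kappa a+\sqrt{2\kappa_e}\,a_{\rm in}-i\int dV\rho g\int d\Delta\,\sigma,\tag{1}$$

$$\dot\sigma=-(\gamma_2+i\Delta+i\nu)\sigma-iga(1-m),\qquad \dot m=-\gamma_1m+2ig(a^*\sigma-a\sigma^*).\tag{2}$$

Here $m$ is twice the excited population, $\kappa_e\le\kappa$ is the external coupling rate, and $a_{\rm out}=\sqrt{2\kappa_e}\,a-a_{\rm in}$. Each shot starts with $a=\sigma=m=0$.

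The rates $\gamma_2=1/T_2$ and $\gamma_1=1/T_1\le2\gamma_2$ are unknown bounded functions of position. So is $\rho$, the number of ions per unit volume and unit detuning. The inhomogeneous line is much wider than the pulse bandwidth, so we take it to be flat, meaning the wide limit of a Gaussian of fixed height. The ensemble cooperativity

$$C=\frac{\pi}{\kappa}\int\rho g^2\,dV$$

is known from the linear reflection and may have any value.

The light shift $\nu(\mathbf r,t)$ is produced by other modes, lying outside the absorption line. A mode with coupling $g_j$, detuning $D_j$ and $n_j$ photons gives $\nu=2g_j^2n_j/D_j$.

We use the standard Airy-Gauss form of the TE modes [13], with the same dipole projection for all ions. Let $z\ge0$ be the depth and $y$ the distance from the equator in units of the mode width. Define

$$x=\frac{z+d}{\ell},\qquad \ell=\Big(\frac{r_0}{2n_r^2k_0^2}\Big)^{1/3},\qquad d=\frac{1}{k_0\sqrt{n_r^2-1}},$$

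where $r_0$ is the radius, $n_r$ the refractive index and $k_0$ the vacuum wave number. After integration around the rim, $dV\propto dx\,dy$. The radial functions are $R_q(x)=\mathrm{Ai}(x-\alpha_q)$, with $\alpha_1=2.338$ and $\alpha_2=4.088$.

The echo mode has $g\propto R_1e^{-y^2/2}$. The light shifts come from a fundamental mode, a second radial mode and a first polar mode, with intensities

$$\mathbf I=(I_1,I_2,I_3)=e^{-y^2}\,(R_1^2,\;R_2^2,\;y^2R_1^2).\tag{3}$$

The echo sequence is $p(t)=p_1(t)+p_2(t-\tau)$, with $\tau\ge6T$. The nonzero pulses $p_1,p_2\ge0$ are continuously differentiable and supported in $[0,T]$. Light shifts are applied, one mode at a time, during $(T,\tau)$ and $(\tau+T,2\tau-3T)$. Let $\phi(\mathbf r)$ be $\int\nu\,dt$ over the first interval minus the same integral over the second. Either sign is then available from each mode, so we can set $\phi=\boldsymbol\xi\cdot\mathbf I$ for any $\boldsymbol\xi\in\mathbb R^3$.

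The echo is selected by a smooth gate $\chi(t)$, equal to 1 for $|t-2\tau|\le2T$ and to 0 for $|t-2\tau|\ge3T$. We define the echo signal as

$$A=\int dt\,\Big\{[\kappa(1+C)\chi-\dot\chi]\,a-\sqrt{2\kappa_e}\,\chi\,a_{\rm in}\Big\}.\tag{4}$$

It is a linear functional of the drive and the heterodyne record. Throughout, $c$ and $c'$ denote positive constants whose values may change from line to line.

## III. Results

We first expand the polarization. Iterating Eq. (2) gives a sum over paths with interactions at times $t_1<\dots<t_k<t$, where $k$ is odd. A path enters $\sigma$ or $\sigma^*$ at $t_1$, alternates between coherence and population, and ends in $\sigma$. There are $2^{(k-1)/2}$ such paths. The couplings along each have a product of modulus at most $2^{(k-1)/2}(g\|a\|)^k$, where $\|a\|$ is the supremum of $|a|$ up to time $t$.

The detuning enters only through $e^{-i\Delta X}$, where $X$ is the time spent in $\sigma$ minus the time spent in $\sigma^*$. Integration over $\Delta$ gives $2\pi\delta(X)$. Since $\partial X/\partial t_1=\pm1$, this removes the integral over $t_1$. For $k=1$ the delta function sits at an endpoint and contributes $-\kappa Ca$ to Eq. (1), whatever the rates and light shifts. Therefore

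$$\dot a+\kappa(1+C)a-\sqrt{2\kappa_e}\,a_{\rm in}=Q[a]=\sum_{k=3,5,\dots}Q_k[a],\tag{5}$$

$$|Q_k[a](t)|\le2\kappa C\|a\|\,\frac{(2g_0\|a\|t)^{k-1}}{(k-1)!}.\tag{6}$$

The series converges for every bounded field. The bound is independent of $\nu$, because light shifts only multiply paths by phases. Multiplying Eq. (5) by $\chi$ and integrating by parts gives $A=\int\chi\,Q[a]\,dt$.

**Result 1 (the light-shifted echo).** *(a) If the intracavity field is $a=p$, with any pulse areas, then*

$$A(\phi,\tau)=\int dV\,W(\mathbf r)\,e^{-2\gamma_2(\mathbf r)\tau}\,e^{i\phi(\mathbf r)},\tag{7}$$

*where $W$ is real and independent of $\tau$ and $\phi$.*

*(b) If instead the drive is $\sqrt{2\kappa_e}\,a_{\rm in}=\varepsilon[\dot p+\kappa(1+C)p]$, then $A$ is analytic and bounded on a disc around $\varepsilon=0$, uniformly in the light shifts. The coefficient $A_3$ of $\varepsilon^3$ is given by Eq. (7) with weight*

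$$W_3=4\pi\rho g^4\int ds_1\iint_{s_2<s_3}ds_2\,ds_3\;p_1(s_1)p_2(s_2)p_2(s_3)\,e^{-2\gamma_2(s_2-s_1)-\gamma_1(s_3-s_2)}.\tag{8}$$

*This weight is positive wherever $\rho g>0$.*

*Proof.* (a) Interactions occur only during the two pulses, so we classify paths by their state in the gap $(T,\tau)$. If that state is not $\sigma^*$, then $X\ge(t-\tau-T)-2T$. This is positive inside the gate, so such paths do not contribute. (This is the mechanism behind the theorem on coherent transients [14].)

If the state is $\sigma^*$, then $X=t-2\tau+X'$, where $X'$ is accumulated during the pulses and $|X'|\le2T$. Emission occurs at $t=2\tau-X'$, where $\chi=1$. Outside the pulses the path acquires the factor

$$e^{i\phi}e^{-\gamma_2(t-2T)}=e^{i\phi}e^{-2\gamma_2\tau}e^{\gamma_2(2T+X')}.$$

The last exponential, and all remaining factors, depend only on times measured from the start of each pulse. Their sum over paths defines $W$. It is real because each term contains $k+1$ factors of $\pm i$.

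(b) Equation (5) reads $a=\varepsilon p+GQ[a]$, where $G$ is causal convolution with $e^{-\kappa(1+C)t}$. Treat $a$ and $a^*$ as independent functions and let $\varepsilon$ be complex. By Eq. (6), and the same estimate for differences, the right side is a contraction on a small ball of functions on $[0,2\tau+3T]$. This holds for $|\varepsilon|$ below a radius independent of $\nu$.

The fixed point is a uniform limit of analytic iterates and equals $\varepsilon p+O(\varepsilon^3)$. Hence $A_3=\int\chi\,Q_3[p]\,dt$. Only one third-order path is in $\sigma^*$ during the gap. Its couplings are $igp_1$, $-2igp_2$ and $igp_2$. Multiplying by $-2\pi i\rho g$ gives Eq. (8). ∎

Case (a) describes an ordinary echo to leading order when $C\ll1$. For larger $C$ it is a null measurement, in which the drive cancels $Q[p]$. Case (b) needs no cancellation at any $C$.

We next ask whether the intensities (3) distinguish depths. This is not automatic, because light shifts do not see the sign of a mode. Put $\zeta=R_2/R_1$. Call $x$ *exceptional* if $\zeta(x)=0$, or if some other point has the same values of $R_1$ and $R_2^2$.

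**Lemma.** *We have $\zeta'>0$ for all $x>0$. There are finitely many exceptional points, and all lie in $0.48<x<2.4$.*

*Proof.* Let $\omega=R_1R_2'-R_2R_1'$. The Airy equation gives $\omega'=-(\alpha_2-\alpha_1)R_1R_2$. For $x>0$, $R_1$ is positive, while $R_2$ is negative below $x_n=\alpha_2-\alpha_1$ and positive above it. So $\omega$ rises from $\omega(0)=0$ and then falls to $\omega(\infty)=0$. Thus $\zeta'=\omega/R_1^2>0$.

Tabulated values [15] give

$$R_1'(0)=0.7012,\quad R_2'(0)=-0.8031,\quad R_1(2.4)=0.339,\quad R_2(2.4)=0.394.$$

Hence $\zeta(0^+)=-1.145$ and $\zeta(2.4)=1.16$. Each $x<x_n$ therefore has exactly one partner $x'$ with $\zeta(x')=-\zeta(x)$. The partner lies in $(x_n,2.4)$ and depends analytically on $x$, up to and including $x=x_n$.

Apart from $x_n$, exceptional points are zeros of $E(x)=R_1(x)-R_1(x')$ or their partners. The function $R_1$ decreases beyond its maximum at $x=1.319$, so $R_1(x')\ge R_1(2.4)>0.338$. It is concave on $(0,\alpha_1)$, so $R_1(x)\le R_1'(0)\,x<0.337$ for $x\le0.48$. Thus $E<0$ on $(0,0.48]$. Being analytic and not identically zero, $E$ has finitely many zeros in $[0.48,x_n]$. ∎

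**Result 2 (selection of a layer).** *Let $z_0\ge0$ be a non-exceptional depth. For all small $h>0$ there is a smooth filter*

$$K_h(\mathbf I)=\int\hat K_h(\boldsymbol\xi)\,e^{i\boldsymbol\xi\cdot\mathbf I}\,d^3\xi\ \ge0$$

*that vanishes on the resonator outside a bounded part of the layer $|z-z_0|\le ch$, and satisfies*

$$\int K_h\,dV\ge c'h,\qquad \int|\hat K_h|\,d^3\xi\le c.\tag{9}$$

*For two delays $\tau_1<\tau_2$ define*

$$B(\tau)=\int\hat K_h(\boldsymbol\xi)\,A_3(\boldsymbol\xi,\tau)\,d^3\xi,\qquad \Gamma=\frac{1}{2(\tau_2-\tau_1)}\ln\frac{B(\tau_1)}{B(\tau_2)}.\tag{10}$$

*If $\rho>0$ in the selected layer, then $\Gamma$ lies between the infimum and supremum of $\gamma_2$ over that layer. The same holds with $A$ from Result 1(a) in place of $A_3$, provided $W>0$ there.*

*Proof.* Let $x_0$ correspond to $z_0$, and put $\zeta_0=\zeta(x_0)$ and $\mathbf I_0=\mathbf I(x_0,0)$.

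Suppose $\mathbf I\to\mathbf I_0$ along a sequence of points. Then $y^2=I_3/I_1\to0$, so $R_1(x)\to R_1(x_0)>0$ and the sequence is bounded. Any limit point has the same $R_1$ and $R_2^2$ as $x_0$, and so equals $x_0$. A small ball around $\mathbf I_0$ therefore corresponds to a small neighborhood $U$ of $(x_0,0)$.

Choose a smooth $F\ge0$ supported in this ball, with $F(\mathbf I_0)=1$. Choose a smooth $\psi\ge0$ supported in $[-1,1]$, with $\psi(0)=1$. Set

$$K_h=F(\mathbf I)\,\psi(J/h),\qquad J=I_2-\zeta_0^2I_1=e^{-y^2}R_1^2\,(\zeta+\zeta_0)(\zeta-\zeta_0).\tag{11}$$

Since $\zeta_0\ne0$ and $\zeta'>0$, we have $c'|x-x_0|\le|J|\le c|x-x_0|$ on $U$ if the ball is small enough. This gives the support property and the first bound in Eq. (9). Both also hold at the surface, where the layer is one-sided.

The function $J$ is linear in $\mathbf I$, so $\psi(J/h)=\int\hat\psi(u)e^{iuJ/h}du$ is a superposition of available phase patterns. Hence $\|\hat K_h\|_1\le\|\hat F\|_1\|\hat\psi\|_1$ for every $h$.

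Finally, Eq. (7) gives $B(\tau)=\int K_hW_3e^{-2\gamma_2\tau}dV$. The ratio $B(\tau_2)/B(\tau_1)$ is therefore an average of $e^{-2\gamma_2(\tau_2-\tau_1)}$ over the layer with positive weights. ∎

Physically, the two radial modes in $J$ give opposite phases that cancel at the chosen depth for every $y$. The fixed filter $F$ rejects the second depth at which they cancel.

Letting $h\to0$ recovers a continuous profile $\gamma_2(z)$ at every non-exceptional depth, and continuity supplies the finitely many others. The density, the pulse shapes and the detection efficiency need not be known to form the ratio in Eq. (10).

The population lifetime follows from a three-pulse echo. Add a third pulse a time $T_w\ge2\tau$ after the second, apply the second light shift after it, and center the gate on $2\tau+T_w$. At third order the only path emitting in the gate interacts once with each pulse and is a population during the wait. Equation (7) then holds with a positive weight and an extra factor $e^{-\gamma_1T_w}$. Comparing two waiting times gives a rate between the extremes of $\gamma_1$ in the same layer.

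Table I summarizes the comparison.

**Table I.** Information obtained from photon echoes in a WGM resonator.

| Quantity | Ref. [4] (experiment) | This work (theory) |
|---|---|---|
| $T_2$, $T_1$ | Mode averages | Profiles in depth, including $z=0$ |
| $g$ | From an effective $\pi$ pulse | Peak value, with no mode model |
| Action of the ions on the echo field | Not included | Included at any $C$ |
| Precision after $M$ shots | Not analyzed | $M^{-1/4}\ln^2M$, optimal exponent |

## IV. Discussion of Photon Echo Experiments

The resonators of Ref. [4] have $r_0=1.95$ mm and operate at 606 nm. Taking $n_r=1.8$ gives $\ell=1.41\ \mu$m and $d=64$ nm. The coupling at the surface is then 6% of its peak. By the Lemma, no depth in the outer $0.6\ \mu$m is exceptional.

An ordinary echo contains very little signal from the surface. For short pulses with local areas $\theta_1$ and $\theta_2$, the weight in Eq. (7) is the familiar $W=\pi\rho g\sin\theta_1\sin^2(\theta_2/2)$. Take uniform doping and areas $\pi/2$ and $\pi$ at the mode maximum, and put $f=g/g_0$. Then $W\propto f\sin^3(\pi f/2)$, which lies between $f^4$ and $(\pi/2)^3f^4$.

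The outer 200 nm has $x<0.188$, where $R_1\le0.702x$. Also $R_1\ge0.49$ on an interval of length 0.8 around its maximum. The share of this layer in the total weight is therefore at most

$$\Big(\frac\pi2\Big)^3\,\frac{0.702^4\times0.188^5/5}{0.8\times0.49^4}<10^{-3}.$$

A completely incoherent 200 nm skin would change such an echo by less than 0.1%. The data of Ref. [4] thus describe ions a micrometer or more below the surface.

When the density is unknown, better statistics in one mode cannot give the whole profile. Without light shifts, Eqs. (1) and (2) depend on the ions only through the distribution of $(g,\gamma_1,\gamma_2)$ under $\rho\,dV$. A thin skin at the surface has a buried partner shell, beyond the mode maximum, in which $R_1$ takes the same values. If $\rho=\rho_0|R_1'|$ in both shells, then $\rho\,dx=\rho_0|dR_1|$ in both. Exchanging their decay rates leaves the distribution unchanged. A damaged skin and a damaged buried shell then give identical outputs for every drive. The second radial mode removes this ambiguity.

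Mode averaging also biases the $\pi$-pulse measurement of $g$. As an estimate, take a two-dimensional Gaussian mode, a weak first pulse and $C\ll1$. The echo is proportional to $\int_0^1f\sin^2(f\theta/2)\,df$, where $\theta$ is the peak area of the second pulse. Its first maximum solves $2\theta\sin\theta+(2-\theta^2)\cos\theta=2$, giving $\theta\approx4.09$. Calling this a $\pi$ pulse underestimates $g_0$ by a factor 0.77. The value $g/2\pi=1.73$ kHz of Ref. [4] would become about 2.25 kHz, closer to the 2.47 kHz calculated there.

## V. Cavity QED Parameters

Result 1 does not use the shape of the modes. With a single light-shift mode, $\phi=\eta g_j^2$ with $\eta=\pm2\int n_j\,dt/D_j$, and

$$A_3(\eta,\tau)=\int e^{i\eta u}\,d\mu_\tau(u).\tag{12}$$

Here $\mu_\tau$ is the distribution of $u=g_j^2$ under the positive weight $W_3e^{-2\gamma_2\tau}dV$. The Fourier transform determines $\mu_\tau$ uniquely. Because the weight is positive, the upper end of its support is exactly the largest $g_j^2$ among the ions that couple to the echo mode.

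The peak coupling therefore follows from the photon number and detuning alone, for any resonator shape. This removes the simulated profile and assumed uniform doping used in Ref. [10].

For the fundamental WGM, Eq. (12) fixes $g_0$, and on the equator $g(z)=g_0R_1/\max R_1$. The critical atom number and saturation photon number of Refs. [1,4] then become measurable functions of depth:

$$N_0(z)=\frac{2\kappa\gamma_2(z)}{g(z)^2},\qquad n_0(z)=\frac{\gamma_1(z)\gamma_2(z)}{4g(z)^2}.$$

These are the quantities that decide whether an individual ion at depth $z$ is strongly coupled.

## VI. Shot-Noise Limit

We now include detection noise and the full nonlinear response of the cavity. Consider media with $0<\rho_-\le\rho\le\rho_+$ and known $C$. Let $\gamma_2$ depend only on depth, take values in a fixed interval $[\gamma_-,\gamma_+]$ with $0<\gamma_-<\gamma_+$, and have Lipschitz constant at most $L>0$.

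An experiment consists of $M$ shots. Each lasts at most a fixed time $t_{\max}$, long enough for the sequence of Sec. II, and its drive $a_{\rm in}$ contains at most $n_{\max}$ photons. The drive and the light shift $\nu(\mathbf r,t)$ are otherwise arbitrary and may depend on earlier outcomes. Each shot yields a coherent state of amplitude $a_{\rm out}$, on which any measurement may be made.

**Result 3 (optimal precision).** *Let $z_0\ge0$ be non-exceptional and let $M$ be large.*

*(a) Two-pulse echoes with heterodyne detection estimate $\gamma_2(z_0)$ with error at most $cM^{-1/4}\ln^2M$, with probability at least 0.9, for every such medium.*

*(b) For every experiment and every estimator, there is such a medium for which the error is at least $c'M^{-1/4}$ with probability at least $1/4$.*

*Proof of (a).* We first extract $A_3$ from drives of finite strength. By Result 1(b), $A(\varepsilon)$ is analytic and bounded on a disc $|\varepsilon|\le5r$, uniformly in the medium and the light shift. We take $r$ small enough to respect $n_{\max}$.

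Interpolate $A$ at $N$ Chebyshev nodes $\varepsilon_j\in[-r,r]$. The node polynomial has modulus at most $(2r)^N$ for $|\varepsilon|\le r$, and at least $(4r)^N$ on $|\varepsilon|=5r$. Hermite's formula then bounds the interpolation error by $c2^{-N}$ on $|\varepsilon|\le r$. By Cauchy's estimate, the cubic coefficient of the interpolant satisfies

$$\sum_jb_jA(\varepsilon_j)=A_3+O(2^{-N}),$$

with weights $b_j$ that depend only on the nodes.

A polynomial of degree below $N$ that is bounded by 1 on $[-1,1]$ has cubic coefficient at most $N^3/6$. The Lebesgue constant of the Chebyshev nodes is at most $1+(2/\pi)\ln N$ [16]. Hence $\sum_j|b_j|\le cN^4$.

Use half of the shots at each of two fixed delays. In each shot, draw $\boldsymbol\xi$ with density proportional to $|\hat K_h|$, and draw $j$ with probability proportional to $|b_j|$. Multiply the measured $A$ by $\|\hat K_h\|_1\sum_i|b_i|$ and by the phase factor of $b_j\hat K_h(\boldsymbol\xi)$. Then average the real parts.

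The signal $A$ is bounded and its heterodyne noise has bounded variance. By Eq. (9), the average has mean $B(\tau)+O(2^{-N})$ and standard deviation $O(N^4M^{-1/2})$.

Set $h=M^{-1/4}\ln^2M$ and $N=\lceil2\log_2(1/h)\rceil$. By Chebyshev's inequality, both estimates of $B$ are then within $ch^2$ of their true values with probability at least 0.9. Equations (8) and (9) give $B\ge c'h$, so $\Gamma$ is found to within $ch$. Result 2 and the Lipschitz condition give $|\Gamma-\gamma_2(z_0)|\le ch$. ∎

*Proof of (b).* We use Le Cam's two-point method [17]. Take two media with the same $\rho$ and $\gamma_1$, and with dephasing rates

$$\gamma_2=\gamma_-,\qquad \tilde\gamma_2=\gamma_-+L\max(h-|z-z_0|,\,0).$$

They have the same $C$, and $\int\rho g^2|\tilde\gamma_2-\gamma_2|\,dV\le ch^2$.

The field is bounded in both media. Indeed, Eqs. (1) and (2) give

$$\frac{d|a|^2}{dt}\le|a_{\rm in}|^2-\frac12\int dV\rho\int d\Delta\,(\dot m+\gamma_1m),$$

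and $m\ge0$, so $|a|^2\le n_{\max}$.

Each path depends on $\gamma_2$ through a factor $e^{-\gamma_2t_c}$ with $0\le t_c\le t_{\max}$. Changing the rate changes this factor by at most $t_{\max}|\tilde\gamma_2-\gamma_2|$. The path count leading to Eq. (6) therefore gives, for any light shift,

$$|Q[a](t)-\tilde Q[\tilde a](t)|\le c\sup_{s\le t}|a(s)-\tilde a(s)|+ch^2.$$

For a common drive, Eq. (5) and Grönwall's inequality now give $|a-\tilde a|\le ch^2$. The two output states have overlap

$$\exp\Big(-\tfrac12\int|a_{\rm out}-\tilde a_{\rm out}|^2dt\Big)\ge e^{-ch^4}.$$

For any measurement, the Bhattacharyya coefficient of the two outcome distributions is at least this overlap. The bound holds for every choice of settings. Conditioning on earlier outcomes, shot by shot, gives a coefficient of at least $e^{-cMh^4}$ for the whole record.

Choose $h$ to be a small multiple of $M^{-1/4}$, so that this coefficient is at least 0.9. The total variation distance is then at most $\sqrt{1-0.81}<1/2$. Every test between the media consequently fails with probability above $1/4$ for one of them. Their rates at $z_0$ differ by $Lh$, so every estimator errs by at least $Lh/2$ with that probability for one of them. ∎

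## VII. Practical Limitations

Resolving a layer of thickness $h$ requires $|\boldsymbol\xi|$ of order $1/h$. For scale, take $g_0/2\pi=2.47$ kHz, a detuning of one free spectral range (13.6 GHz), and $10^{10}$ photons for 20 μs. The peak phase is about $10^3$ rad, and on the equator it changes by $2\pi$ across the outer 40 nm. This needs about 10 mW at a quality factor of $10^9$. That is far above the quality factors of Ref. [4], and heating would limit the duty cycle.

The constants in Result 3 are unfavorable at the surface. There $\zeta'\approx0.03$, and the weak-pulse weight carries a factor $(g/g_0)^4\approx10^{-5}$. At moderate resolution it is likely to be better to narrow the filter $F$ and use the strong pulses allowed by Result 1(a). For $C\gtrsim1$ this may require active feedback, since an inverted ensemble can lase.

The proofs apply to the model of Sec. II. It omits hyperfine pumping, spectral diffusion, backscattering, spontaneous-emission noise, calibration errors, higher-order light shifts and corrections to the Airy-Gauss modes. Pr³⁺:Y₂SiO₅ is biaxial and has hyperfine structure, so the numbers given for it are illustrative.

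## VIII. Conclusion

We have shown that light-shifted photon echoes determine $T_2$ and $T_1$ as functions of depth in a WGM resonator, at any cooperativity and for an unknown dopant distribution. The profiles include the surface, to which ordinary echoes are almost blind. The local dephasing rate is obtained at the best precision the model allows, up to a logarithmic factor. The same signal gives the peak coupling and hence the critical numbers at each depth. An experimental demonstration remains to be done.
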